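\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage,mathtools,amssymb,booktabs,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{conj}{Conjecture}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{rk}{Remark}
\newcommand{\esp}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}
\newcommand{\cC}{\mathcal{C}}

\title{Chromatic number, maximum degree and frozen vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reed's conjecture predicts that triangle-free graphs of maximum degree~$\Delta$ have chromatic number at most~$\lceil(\Delta+3)/2\rceil$. Kang and Rosenfeld proved this for~$\Delta\ge524$. We prove it for~$\Delta\ge94$, and we show that the conjectured bound plus five holds for every~$\Delta$. Both results rest on an explicit colourability criterion, valid for correspondence colouring with local list sizes, whose proof controls how often a vertex of a random colouring has only one available colour. We do not settle the conjecture for~$5\le\Delta\le93$.
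\end{abstract}

\maketitle

\section{Introduction}

\subsection{A motivation coming from Vizing's problem}
In~1968, Vizing~\cite{Viz68} asked how large the chromatic number of a graph can be, given its maximum degree~$\Delta$ and its clique number. For triangle-free graphs, Reed's conjecture~\cite{Ree98} proposes the following bound.

\begin{conj}[Reed, 1998]\label{conj:reed}
Every triangle-free graph~$G$ of maximum degree~$\Delta$ satisfies $\chi(G)\le\ceil{\frac{\Delta+3}{2}}$.
\end{conj}

Brooks' theorem gives the cases~$\Delta\le4$, and probabilistic arguments give much more when~$\Delta$ is very large. The difficulty lies in between, and that range is the subject of this paper.

\subsection{Definitions and observations}
We work with correspondence colouring, introduced by Dvo\v{r}\'ak and Postle~\cite{DvPo18}. A \emph{correspondence assignment} of a graph~$G$ consists of a finite list~$L(v)$ for each vertex~$v$, and of a matching between~$L(u)$ and~$L(v)$ for each edge~$uv$. A \emph{colouring} selects~$\sigma(v)\in L(v)$ for every vertex~$v$, so that~$\sigma(u)$ is never matched to~$\sigma(v)$ when~$uv$ is an edge. We let~$\chi_{\rm DP}(G)$ be the least~$k$ such that a colouring exists whenever all lists have size~$k$. Matching equal colours gives back list colouring, so
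\[\chi_f(G)\le\chi(G)\le\chi_\ell(G)\le\chi_{\rm DP}(G).\]

Given a colouring of an induced subgraph, a colour of~$L(v)$ is \emph{available} at~$v$ if it is not matched to the colour of any coloured neighbour of~$v$. A coloured vertex is \emph{frozen} if its own colour is its only available colour.

\subsection{Previous results on the fractional chromatic number}
The fractional version of Conjecture~\ref{conj:reed} is a theorem of Molloy and Reed~\cite{MoRe02}. Pirot and Sereni~\cite{PiSe} used the hard-core model to obtain a formula for triangle-free graphs that improves on it from~$\Delta=17$ onwards. Stronger fractional bounds have since come from the local version of Shearer's theorem due to Martinsson and Steiner~\cite{MaSt}.

Pirot and Sereni asked for a general method giving useful bounds on the chromatic number itself when the degree is small. The extension of their approach to correspondence colouring~\cite{DKPS} is effective only for large degrees.

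\subsection{Previous results on the chromatic number}
The following bound holds for all degrees; see~\cite[p.~83]{JeTo95} and~\cite{KaRo}.

\begin{thm}[Kostochka]\label{thm:kos}
Every triangle-free graph~$G$ of maximum degree at most~$\Delta$ satisfies $\chi(G)\le2\ceil{\frac{\Delta+2}{3}}$.
\end{thm}

Asymptotically, Johansson proved that~$\chi(G)=O(\Delta/\ln\Delta)$. Molloy~\cite{Mol19} obtained the leading constant~$1$, and Bernshteyn~\cite{Ber19} extended this to~$\chi_{\rm DP}$. Short proofs based on the counting method of Rosenfeld~\cite{Ros20} were then found by Hurley and Pirot~\cite{HuPi} and by Bernshteyn, Brazelton, Cao and Kang~\cite{BBCK}; see also Martinsson~\cite{Mar}. That method led to the best published threshold we know of for Conjecture~\ref{conj:reed}.

\begin{thm}[Kang and Rosenfeld~\cite{KaRo}]\label{thm:kr}
Conjecture~\ref{conj:reed} holds if~$\Delta\ge524$.
\end{thm}

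\subsection{Our results}
Our first result reduces the colouring problem to an inequality in one real variable. Fix~$\tau\ge1$ and~$\delta\in(0,1)$. For~$\mu\ge0$, and for integers~$k\ge1$ and~$d\ge0$, set
\begin{align*}
\Psi(\mu)&\coloneqq0.65-\delta\mu+e^{-\mu}\big(2\tau-1.43+(\tau-0.65)\mu+0.065\mu^2\big),\\
F(\mu)&\coloneqq\min\big\{\tau-\delta\max(1,\mu),\ \Psi(\mu)\big\},\\
U_t(\mu)&\coloneqq(1+t)k-(1+\delta)d-e^t\mu.
\end{align*}

\begin{defi}\label{def:adm}
The pair~$(k,d)$ is \emph{$(\tau,\delta)$-admissible} if~$(1+\tau)k>(1+\delta)(d+1)$ and there exists~$B>0$ such that
\begin{equation}\label{eq:adm}
B\,F(\mu)\le\max\Big\{-\delta d,\ \max_{0\le t\le\tau}U_t(\mu)\Big\}\quad\text{for every~$\mu\ge0$.}
\end{equation}
\end{defi}

\begin{thm}\label{thm:crit}
Let~$G$ be a triangle-free graph with a correspondence assignment. Suppose that for every vertex~$v$ there is an integer~$d_v\ge\deg_G(v)-1$ such that~$(\abs{L(v)},d_v)$ is $(\tau,\delta)$-admissible. Then~$G$ has a colouring.
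\end{thm}

Two choices of parameters give the following local statements.

\begin{thm}\label{thm:local}
A triangle-free graph~$G$ with a correspondence assignment has a colouring in each of the following cases:
\begin{enumerate}
\item[(i)] $\abs{L(v)}\ge\max\big\{49,\frac{\deg(v)+3}{2}\big\}$ for every vertex~$v$;
\item[(ii)] $\abs{L(v)}\ge\max\big\{23,\frac{\deg(v)+13}{2}\big\}$ for every vertex~$v$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:reed}
Every triangle-free graph~$G$ of maximum degree~$\Delta\ge94$ satisfies
\[\chi(G)\le\chi_{\rm DP}(G)\le\ceil{\frac{\Delta+3}{2}}.\]
\end{cor}
\begin{proof}
The right side is at least~$49$, so Theorem~\ref{thm:local}(i) applies.
\end{proof}

\begin{cor}\label{cor:five}
Every triangle-free graph~$G$ of maximum degree~$\Delta$ satisfies
\[\chi(G)\le\ceil{\frac{\Delta+3}{2}}+5.\]
\end{cor}
\begin{proof}
If~$\Delta\ge32$, then the right side is at least~$23$ and Theorem~\ref{thm:local}(ii) applies. Assume that~$\Delta\le31$. We have~$\chi(G)\le\lceil2(\Delta+2)/3\rceil$. This is Theorem~\ref{thm:kos} unless~$\Delta+2\equiv1\pmod3$. In that case, we spend one colour on a maximal independent set, and apply Theorem~\ref{thm:kos} to the remaining graph, whose maximum degree is at most~$\Delta-1$. Finally,~$2(\Delta+2)/3\le(\Delta+3)/2+5$ when~$\Delta\le31$.
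\end{proof}

Table~\ref{tab:comp} lists some values. These results fall short of Conjecture~\ref{conj:reed}: they shrink the range of degrees left by Theorem~\ref{thm:kr} from~$[5,523]$ to~$[5,93]$, and they bound the possible error in that range by five colours.

\begin{table}[ht]\centering
\begin{tabular}{@{}lcccccc@{}}\toprule
$\Delta$&$37$&$49$&$73$&$94$&$199$&$523$\\\midrule
Theorem~\ref{thm:kos}&$26$&$34$&$50$&$64$&$134$&$350$\\
Theorem~\ref{thm:local}&$25$&$31$&$43$&$49$&$101$&$263$\\
Conjecture~\ref{conj:reed}&$20$&$26$&$38$&$49$&$101$&$263$\\\bottomrule
\end{tabular}
\vspace{6pt}
\caption{Proved and conjectured bounds for triangle-free graphs.}\label{tab:comp}
\end{table}

We follow the scheme of~\cite{HuPi,BBCK,Mar,KaRo}, which adds one vertex at a time and resamples its neighbourhood. The usual induction hypothesis says that each new vertex multiplies the number of colourings by some factor~$m$. This is equivalent to~$\esp{1/\ell}\le1/m$, where~$\ell$ is the number of available colours at that vertex once it has been coloured. Such a hypothesis allows a proportion~$1/m$ of the vertices to be frozen, and frozen neighbours are by far the most harmful ones.

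We propagate instead a bound on~$\esp{w(\ell)}$, for a cost function~$w$ that charges much more for~$\ell=1$, and we close the induction by comparing~$\ell$ with a Poisson variable. Frozen vertices in random colourings were studied by Hurley and Pirot~\cite{HuPi23} in the asymptotic regime.

\subsection{Notations}
For an induced subgraph~$H$ of~$G$, we write~$\cC(H)$ for the set of its colourings; the graph with no vertex has exactly one. For~$\sigma\in\cC(H)$ and~$v\in V(G)$, we let~$\ell_\sigma(v)$ be the number of colours available at~$v$. This number does not depend on the colour of~$v$, and it is positive if~$v\in V(H)$. We write~$x_+$ for~$\max(x,0)$.

The \emph{cost} of a list of size~$s\ge1$ is
\[w(1)\coloneqq\tau,\qquad w(2)\coloneqq0.39,\qquad w(s)\coloneqq0.65/s\quad\text{if~$s\ge3$}.\]
We also set~$\psi(0)\coloneqq0$ and~$\psi(s)\coloneqq s\,(w(s)-\delta)$ for~$s\ge1$.

\section{Technical lemmas}\label{sec:lemmas}
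Throughout this section,~$K$ is a set of~$k$ colours. The random variables~$X_1,\dotsc,X_p$ are independent, and~$X_i$ is uniform on a set~$L_i$ of size~$s_i\ge1$, which need not be contained in~$K$. For~$c\in K$, let~$Y_c$ be the indicator of the event that no~$X_i$ equals~$c$. We set
\[q_c\coloneqq\esp{Y_c},\qquad\ell\coloneqq\sum_{c\in K}Y_c,\qquad\mu\coloneqq\esp{\ell}.\]

\subsection{The cost of a list}

\begin{lemma}\label{lem:cost}
For every~$t\in[0,\tau]$,
\[e^t\mu\ge(1+t)k-\sum_{i=1}^p\big(1+w(s_i)\big).\]
\end{lemma}
\begin{proof}
Set~$y_i\coloneqq1+t$ if~$s_i=1$, and~$y_i\coloneqq\ln\frac{s_i}{s_i-1}$ otherwise. For every~$c\in K$,
\begin{equation}\label{eq:tangent}
e^tq_c\ge1+t-\sum_{i\,:\,c\in L_i}y_i.
\end{equation}
Indeed, if~$L_i=\{c\}$ for some~$i$, then the right side is at most~$0$. Otherwise~$q_c=e^{-y}$, where~$y$ is the sum in~\eqref{eq:tangent}, and~$e^{t-y}\ge1+t-y$.

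Summing~\eqref{eq:tangent} over~$c$ gives~$e^t\mu\ge(1+t)k-\sum_is_iy_i$. It remains to check that~$s_iy_i\le1+w(s_i)$. For~$s_i=1$ this holds because~$t\le\tau$. For~$s\ge2$, the quantity
\[s\Big(s\ln\frac{s}{s-1}-1\Big)=\sum_{j\ge0}\frac{1}{(j+2)s^j}\]
decreases with~$s$. It equals~$4\ln2-2<0.78$ at~$s=2$, and~$9\ln\frac32-3<0.65$ at~$s=3$.
\end{proof}

\subsection{Comparison with a Poisson variable}
The next lemma follows from negative association of the empty bins~\cite{DuRa98} and Shao's comparison theorem~\cite{Sha00}. We include a direct proof.

\begin{lemma}\label{lem:poisson}
Let~$\varphi$ be a convex function on the non-negative integers, of at most linear growth. If~$P$ is a Poisson variable of mean~$\mu$, then~$\esp{\varphi(\ell)}\le\esp{\varphi(P)}$.
\end{lemma}
\begin{proof}
Let~$(P_c)_{c\in K}$ be Poisson variables of means~$q_c$, independent of each other and of the~$X_i$. In the sum defining~$\ell$, we replace~$Y_c$ by~$P_c$, one colour at a time. It suffices to show that no replacement decreases the expectation of~$\varphi$.

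Consider the step for~$c$, and let~$W$ be the current sum of the other terms. The function~$g(j)\coloneqq\varphi(j+1)-\varphi(j)$ is non-decreasing. We claim that
\begin{equation}\label{eq:neg}
\esp{Y_c\,g(W)}\le q_c\,\esp{g(W)}.
\end{equation}
This is clear if~$q_c=0$. Otherwise no~$L_i$ equals~$\{c\}$. Redraw each~$X_i$ that equals~$c$, independently and uniformly in~$L_i\setminus\{c\}$. The new sequence has the law of~$(X_i)$ conditioned on~$Y_c=1$. Every colour other than~$c$ that was taken is still taken, so~$W$ has not increased. This proves~\eqref{eq:neg}.

By convexity,~$\varphi(W)+jg(W)\le\varphi(W+j)$ for every integer~$j\ge0$. Hence
\[\esp{\varphi(W+Y_c)}=\esp{\varphi(W)+Y_c\,g(W)}\le\esp{\varphi(W)+P_c\,g(W)}\le\esp{\varphi(W+P_c)}.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:F}
We have~$\esp{\psi(\ell)}\le F(\mu)$. Moreover, the function~$\Psi$ is convex on~$[0,\infty)$, and~$x\mapsto\Psi(x)+\delta x$ is decreasing there.
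\end{lemma}
\begin{proof}
For every~$j\ge0$ we have both~$\psi(j)\le\tau-\delta$ and~$\psi(j)\le\tau-\delta j$. So~$\esp{\psi(\ell)}\le\tau-\delta\max(1,\mu)$. Next, let
\[\varphi(j)\coloneqq0.65-\delta j+0.13\,(3-j)_++(\tau-0.91)(2-j)_+.\]
This function is convex, it agrees with~$\psi$ for~$j\ge1$, and~$\varphi(0)\ge0=\psi(0)$. If~$P$ is a Poisson variable of mean~$x$, then
\[\esp{(2-P)_+}=(2+x)e^{-x}\quad\text{and}\quad\esp{(3-P)_+}=(3+2x+x^2/2)e^{-x}.\]
Therefore~$\esp{\varphi(P)}=\Psi(x)$, and Lemma~\ref{lem:poisson} gives~$\esp{\psi(\ell)}\le\Psi(\mu)$. The two displayed functions of~$x$ are decreasing, and their second derivatives are~$xe^{-x}$ and~$x^2e^{-x}/2$. This yields the last assertion.
\end{proof}

\subsection{The local inequality}

\begin{lemma}\label{lem:local}
Suppose that~$(k,d)$ satisfies~\eqref{eq:adm} with the constant~$B$, and that~$p\le d$. Then
\[B\,\esp{\psi(\ell)}\le\sum_{i=1}^p\big(w(s_i)-\delta\big).\]
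\end{lemma}
\begin{proof}
Let~$S$ be the right side. As costs are positive,~$S\ge-\delta p\ge-\delta d$. By Lemma~\ref{lem:cost}, for every~$t\in[0,\tau]$,
\[S\ge(1+t)k-(1+\delta)p-e^t\mu\ge U_t(\mu).\]
So~$S\ge BF(\mu)$ by~\eqref{eq:adm}, and we conclude by Lemma~\ref{lem:F}.
\end{proof}

\section{Colourings}

\subsection{The general criterion}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
We prove by induction on~$\abs{V(H)}$ that every induced subgraph~$H$ of~$G$ has the following two properties.
\begin{enumerate}
\item[(A)] The set~$\cC(H)$ is not empty.
\item[(B)] If~$v\in V(H)$ and~$\deg_H(v)\le d_v$, then the average of~$w(\ell_\sigma(v))$ over~$\sigma\in\cC(H)$ is at most~$\delta$.
\end{enumerate}
Both hold when~$H$ has no vertex. Otherwise, fix any~$v\in V(H)$, and let~$u_1,\dotsc,u_p$ be its neighbours in~$H$. Set~$H'\coloneqq H-v$ and~$k\coloneqq\abs{L(v)}$. By~(A) for~$H'$, we may draw~$\sigma$ uniformly at random from~$\cC(H')$. Let~$s_i\coloneqq\ell_\sigma(u_i)$. Since~$\deg_{H'}(u_i)\le\deg_G(u_i)-1\le d_{u_i}$, property~(B) for~$H'$ gives
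\begin{equation}\label{eq:ind}
\esp{w(s_i)}\le\delta\quad\text{for every~$i\in\{1,\dotsc,p\}$}.
\end{equation}

Let~$\rho$ be the restriction of~$\sigma$ to~$H'-\{u_1,\dotsc,u_p\}$. Because~$G$ is triangle-free, the vertices~$u_i$ are pairwise non-adjacent. Hence~$\rho$ determines the set of colours available at each~$u_i$. Conditionally on~$\rho$, the colours~$\sigma(u_i)$ are independent and uniform on these sets.

Rename each colour of~$L(u_i)$ that is matched to a colour~$c\in L(v)$ as~$c$, and give the unmatched colours distinct names outside~$L(v)$. Conditionally on~$\rho$, we are then in the setting of Section~\ref{sec:lemmas}, with~$K=L(v)$ and~$\ell=\ell_\sigma(v)$.

We apply Lemma~\ref{lem:cost} with~$t=\tau$, average over~$\rho$, and use~\eqref{eq:ind} and~$p\le d_v+1$. This gives
\[e^\tau\,\esp{\ell_\sigma(v)}\ge(1+\tau)k-(1+\delta)(d_v+1)>0.\]
Thus some colouring of~$H'$ extends to~$v$, which proves~(A).

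Now suppose that~$p\le d_v$. Each~$\sigma\in\cC(H')$ has exactly~$\ell_\sigma(v)$ extensions to~$H$, and each of them has~$\ell_\sigma(v)$ colours available at~$v$. Therefore
\[\sum_{\sigma'\in\cC(H)}\big(w(\ell_{\sigma'}(v))-\delta\big)=\abs{\cC(H')}\cdot\esp{\psi(\ell_\sigma(v))}.\]
Let~$B$ be the constant witnessing that~$(k,d_v)$ is admissible. We apply Lemma~\ref{lem:local} conditionally on~$\rho$ and average. By~\eqref{eq:ind},
\[B\,\esp{\psi(\ell_\sigma(v))}\le\sum_{i=1}^p\esp{w(s_i)-\delta}\le0.\]
This proves~(B). The theorem is property~(A) for~$H=G$.
\end{proof}

\begin{rk}
The criterion also gives the known asymptotic bound~\cite{Mol19,Ber19}. Since~$F(\mu)\le\tau-\delta\mu$, the choice~$B=e^\tau/\delta$ shows that~$(k,d)$ is admissible whenever
\[(1+\delta)(d+1)\le(1+\tau)k-\tau e^\tau/\delta.\]
Taking~$\delta=1/\ln k$ and~$\tau=\ln k-3\ln\ln k$ allows~$d=(1-o(1))k\ln k$.
\end{rk}

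\subsection{A finite test}
By convexity, it is enough to check~\eqref{eq:adm} at four points.

\begin{lemma}\label{lem:test}
Let~$B>0$, let~$0<\mu_1<\mu_2<\mu_3<\mu_4$, and let~$t_1,t_2,t_3\in[0,\tau]$. Suppose that
\begin{enumerate}
\item[(a)] $B(\tau-\delta)\le U_{t_1}(\mu_1)$;
\item[(b)] $B\Psi(\mu_j)\le U_{t_i}(\mu_j)$ whenever~$i\in\{1,2,3\}$ and~$j\in\{i,i+1\}$; and
\item[(c)] $U_{t_3}(\mu_4)=-\delta d$.
\end{enumerate}
Then~\eqref{eq:adm} holds.
\end{lemma}
\begin{proof}
On~$[0,\mu_1]$ we have~$BF\le B(\tau-\delta)\le U_{t_1}$, because~$U_{t_1}$ is decreasing. On~$[\mu_i,\mu_{i+1}]$, the function~$B\Psi-U_{t_i}$ is convex and is non-positive at both ends, so~$BF\le U_{t_i}$ there. For~$\mu\ge\mu_4$ we have~$BF(\mu)\le B\Psi(\mu_4)\le-\delta d$, because~$\Psi$ is decreasing.
\end{proof}

In the two applications below we take~$\delta\coloneqq0.3$, and we write
\[\Psi(\mu)=0.65-0.3\mu+R(\mu).\]
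The function~$R$ is decreasing by Lemma~\ref{lem:F}.

\subsection{Reed's bound}

\begin{proof}[Proof of Theorem~\ref{thm:local}(i)]
Let~$\tau\coloneqq3.2$. By Theorem~\ref{thm:crit}, it suffices to show that~$(k,2k-4)$ is admissible for every~$k\ge49$. The condition~$4.2k>1.3(2k-3)$ is clear. With~$d=2k-4$,
\[R(\mu)=e^{-\mu}(4.97+2.55\mu+0.065\mu^2)\quad\text{and}\quad U_t(\mu)=(t-1.6)k+5.2-e^t\mu.\]
We apply Lemma~\ref{lem:test} with
\[B=19.2,\qquad(t_1,t_2,t_3)=(3.2,\,2.5,\,2),\qquad(\mu_1,\mu_2,\mu_3,\mu_4)=\big(1.12,\,3,\,5,\,e^{-2}(k+4)\big).\]
For these three values of~$t$, the quantity~$U_t(\mu)$ increases with~$k$. So the following bounds, computed at~$k=49$, hold for all~$k\ge49$.
\begin{center}
\begin{tabular}{@{}cccl@{}}\toprule
$\mu$&$\Psi(\mu)$ is less than&$B\Psi(\mu)$ is less than&lower bounds on~$U_t(\mu)$\\\midrule
$1.12$&$2.9$&$55.7$&$U_{3.2}>56.1$\\
$3$&$0.41$&$7.9$&$U_{3.2}>9.9$,\quad$U_{2.5}>12.7$\\
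$5$&$-0.71$&$-13.6$&$U_{2.5}>-11.7$,\quad$U_2>-12.2$\\\bottomrule
\end{tabular}
\end{center}
They give~(b) for~$j\le3$. They also give~(a), since~$B(\tau-\delta)=55.68$.

At the last point,~$U_2(\mu_4)=1.2-0.6k=-\delta d$, which is~(c). Moreover~$\mu_4>0.1353(k+4)>7.17$ and~$R(7.17)<0.021$. Hence
\[B\Psi(\mu_4)<19.2\,\big(0.671-0.3\cdot0.1353\,(k+4)\big)<9.8-0.779k.\]
The right side is less than~$1.2-0.6k$ for~$k\ge49$, which gives~(b) for~$j=4$.
\end{proof}

\subsection{Smaller degrees}

\begin{proof}[Proof of Theorem~\ref{thm:local}(ii)]
Let~$\tau\coloneqq2.6$. It suffices to show that~$(k,2k-14)$ is admissible for every~$k\ge23$. The condition~$3.6k>1.3(2k-13)$ is clear. With~$d=2k-14$,
\[R(\mu)=e^{-\mu}(3.77+1.95\mu+0.065\mu^2)\quad\text{and}\quad U_t(\mu)=(t-1.6)k+18.2-e^t\mu.\]
We apply Lemma~\ref{lem:test} with~$B=0.4k+1$ and
\[(t_1,t_2,t_3)=(2.6,\,2,\,1.6),\qquad(\mu_1,\mu_2,\mu_3,\mu_4)=\big(1.12,\,2.5,\,4,\,e^{-1.6}(0.6k+14)\big).\]
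Direct evaluation gives the following bounds.
\begin{center}
\begin{tabular}{@{}cccl@{}}\toprule
$\mu$&$\Psi(\mu)$ is less than&$B\Psi(\mu)$ is less than&lower bounds on~$U_t(\mu)$\\\midrule
$1.12$&$2.3$&$0.92k+2.3$&$U_{2.6}>k+3.1$\\
$2.5$&$0.65$&$0.26k+0.65$&$U_{2.6}>k-15.5$,\quad$U_2>0.4k-0.3$\\
$4$&$-0.31$&$-0.124k-0.31$&$U_2>0.4k-11.4$,\quad$U_{1.6}>-1.7$\\\bottomrule
\end{tabular}
\end{center}
In each row, the third entry is below the lower bounds when~$k=23$, and the gaps grow with~$k$. This gives~(b) for~$j\le3$. It also gives~(a), since~$B(\tau-\delta)=0.92k+2.3$.

At the last point,~$U_{1.6}(\mu_4)=4.2-0.6k=-\delta d$, which is~(c). Moreover~$\mu_4>0.2018(0.6k+14)>5.6$ and~$R(5.6)<0.062$. Hence
\[\Psi(\mu_4)<0.712-0.3\cdot0.2018\,(0.6k+14)<-(0.036k+0.135).\]
Finally,
\[(0.4k+1)(0.036k+0.135)-(0.6k-4.2)=0.0144k^2-0.51k+4.335.\]
This polynomial is positive at~$k=23$ and increasing for~$k\ge18$, which gives~(b) for~$j=4$.
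\end{proof}

\section{Conclusion}

\subsection{Going further}
The induction hypothesis~(B) concerns one vertex at a time. It therefore allows the frozen neighbours of a vertex to appear all together, on a rare event, and to forbid distinct colours. This is why the tests at~$\mu_1$ and~$\mu_4$ are the tight ones in the proof of Theorem~\ref{thm:local}(i). A good bound on the probability that several neighbours are frozen simultaneously should lower the threshold~$94$.

\subsection{On maximum independent sets}
One might hope to go well below~$\Delta/2$ in small degree by a local analysis of maximum independent sets. Pirot and Sereni~\cite{PiSe} observed that their linear programs for the Hall ratio never seem to go below~$d/2+1$, and they asked for the reason. This is also a freezing phenomenon, as we now show for their vertex-rooted programs.

Fix~$d\ge3$ and~$r\ge2$. Consider the rooted trees~$T$ obtained from the ball of radius~$r$ in the $d$-regular tree by deleting some vertices of depth~$r$. Let~$e_i(T)$ be the expected number of vertices of depth~$i$ in a uniformly random maximum independent set of~$T$.

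\begin{prop}
If~$\sum_{i=0}^r\alpha_ie_i(T)\ge1$ for every such tree~$T$, then
\[\alpha_0+\sum_{i=1}^r\alpha_id(d-1)^{i-1}\ge\frac d2+1.\]
\end{prop}
\begin{proof}
Take two copies of~$K_{2,d}$, and join their sides of size~$d$ by a $(d-2)$-regular bipartite graph. Let~$G$ be a finite cover of the result with girth at least~$2r+2$, and let~$I$ be the preimage of the two sides of size~$2$. Then~$G$ is $d$-regular, the set~$I$ is independent, and every other vertex has exactly two neighbours in~$I$. In particular~$\abs{I}/\abs{V(G)}=2/(d+2)$.

Given a vertex~$v$, obtain~$T_v$ from the ball of radius~$r$ around~$v$ by deleting the vertices that have a neighbour in~$I$ outside the ball. Every vertex of~$V(T_v)\setminus I$ has both of its neighbours from~$I$ in~$T_v$. As~$T_v$ is a tree, every non-empty set~$S\subseteq V(T_v)\setminus I$ has at least~$\abs{S}+1$ neighbours in~$I\cap V(T_v)$. So~$I\cap V(T_v)$ is the unique maximum independent set of~$T_v$.

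Thus~$e_i(T_v)$ is the number of vertices of~$I$ at distance~$i$ from~$v$. Its average over~$v$ is~$\frac{2}{d+2}$ for~$i=0$, and~$\frac{2}{d+2}\,d(d-1)^{i-1}$ for~$i\ge1$. Averaging the hypothesis over the trees~$T_v$ gives the result.
\end{proof}

\subsection{Limitations of the method}
Our argument needs a typical vertex to have several available colours. When~$\Delta\approx2k$, a vertex whose neighbours receive independent uniform colours has about~$k/e^2$ of them, which is too few when~$k$ is small. We therefore do not expect this approach to reach the smallest degrees. In particular, it gives no information on whether every triangle-free graph of maximum degree~$5$ is $4$-colourable.

\begin{thebibliography}{99}
\bibitem{Ber19} A.~Bernshteyn, The Johansson--Molloy theorem for DP-coloring, \emph{Random Structures Algorithms} 54 (2019).
\bibitem{BBCK} A.~Bernshteyn, T.~Brazelton, R.~Cao and A.~Kang, Counting colorings of triangle-free graphs, arXiv:2109.13376.
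\bibitem{DKPS} E.~Davies, R.~J.~Kang, F.~Pirot and J.-S.~Sereni, Graph structure via local occupancy, preprint, 2020.
\bibitem{DuRa98} D.~Dubhashi and D.~Ranjan, Balls and bins: a study in negative dependence, \emph{Random Structures Algorithms} 13 (1998).
\bibitem{DvPo18} Z.~Dvo\v{r}\'ak and L.~Postle, Correspondence coloring and its application to list-coloring planar graphs without cycles of lengths 4 to 8, \emph{J. Combin. Theory Ser. B} 129 (2018).
\bibitem{HuPi} E.~Hurley and F.~Pirot, Colouring locally sparse graphs with the first moment method, arXiv:2109.15215.
\bibitem{HuPi23} E.~Hurley and F.~Pirot, Uniformly random colourings of sparse graphs, \emph{Proc. STOC} 2023.
\bibitem{JeTo95} T.~R.~Jensen and B.~Toft, \emph{Graph Coloring Problems}, Wiley, 1995.
\bibitem{KaRo} R.~J.~Kang and M.~Rosenfeld, On Vizing's problem for triangle-free graphs, arXiv:2309.10876.
\bibitem{Mar} A.~Martinsson, A simplified proof of the Johansson--Molloy theorem using the Rosenfeld counting method, arXiv:2111.06214.
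\bibitem{MaSt} A.~Martinsson and R.~Steiner, Local Shearer bound, preprint, 2025.
\bibitem{Mol19} M.~Molloy, The list chromatic number of graphs with small clique number, \emph{J. Combin. Theory Ser. B} 134 (2019).
\bibitem{MoRe02} M.~Molloy and B.~Reed, \emph{Graph Colouring and the Probabilistic Method}, Springer, 2002.
\bibitem{PiSe} F.~Pirot and J.-S.~Sereni, Fractional chromatic number, maximum degree and girth, \emph{SIAM J. Discrete Math.} 35 (2021).
\bibitem{Ree98} B.~Reed, $\omega$, $\Delta$, and $\chi$, \emph{J. Graph Theory} 27 (1998).
\bibitem{Ros20} M.~Rosenfeld, Another approach to non-repetitive colorings of graphs of bounded degree, \emph{Electron. J. Combin.} 27 (2020).
\bibitem{Sha00} Q.-M.~Shao, A comparison theorem on moment inequalities between negatively associated and independent random variables, \emph{J. Theoret. Probab.} 13 (2000).
\bibitem{Viz68} V.~G.~Vizing, Some unsolved problems in graph theory, \emph{Uspekhi Mat. Nauk} 23 (1968).
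\end{thebibliography}

\end{document}
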